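\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}

\title[Sharp range for the gain term]{The sharp range of the $L^p$ estimate for the gain term of the Boltzmann collision operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all exponents, endpoints included, for which the gain term of the Boltzmann collision operator maps $L^p\times L^q$ to $L^r$. The result covers every dimension $d\geq2$, every soft or hard potential, and every cutoff angular kernel of power type. For hard spheres in $\R^3$ the range is $1/p+1/q=4/3+1/r$ with $p,q<3/2$ and $r\geq 2$. This extends, and in part corrects, an estimate of He, Jiang, Kuo and Liang, which for hard spheres concerns $r=6$. For a class of kernels containing theirs, we also find all exponents for which a polynomially weighted estimate holds without loss of moments, and the critical order of the weight.
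\end{abstract}

\maketitle

\section{Introduction and Main results}

In the Boltzmann equation
\[
\partial_tf+v\cdot\nabla_xf=Q(f,f)
\]
on $(0,\infty)\times\R^d\times\R^d$, $d\geq 2$, a cutoff collision operator is the difference of a gain term and a loss term. The subject of this paper is the gain term
\[
Q^+(f,g)(v)=\int_{\R^d}\int_{S^{d-1}_+}f(v')g(v_*')B(v-v_*,\omega)\,d\omega\,dv_*,
\]
where
\[
v'=v-[\omega\cdot(v-v_*)]\omega,\qquad v'_*=v_*+[\omega\cdot(v-v_*)]\omega,
\]
and $S^{d-1}_+$ consists of the unit vectors whose angle $\theta$ with $v-v_*$ is at most $\pi/2$. We take
\begin{equation}\label{kernel}
B=|v-v_*|^{\gamma}(\cos\theta)^{d-2+\mu}(\sin\theta)^{\nu},\qquad \gamma>-d,\quad \mu,\nu>1-d.
\end{equation}
The restrictions on $\gamma,\mu,\nu$ say exactly that $B$ is locally integrable. Isotropic scattering is the case $\mu=\nu=0$, which for $d=3$ is $B=|v-v_*|^\gamma\cos\theta$. Hard spheres correspond to $(\gamma,\mu,\nu)=(1,3-d,0)$. We ask for which exponents one has
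\begin{equation}\label{main-est}
\|\lr{v}^{\ell}Q^+(f,g)\|_{L^r}\leq C\|\lr{v}^{\ell}f\|_{L^p}\|\lr{v}^{\ell}g\|_{L^q},
\end{equation}
with the same weight on both sides. For $\ell=0$, dilations force
\begin{equation}\label{scaling}
\frac1p+\frac1q=1+\frac1r+\frac{\gamma}{d}.
\end{equation}

The convolution structure of $Q^+$ was found by Gustafsson~\cite{Gus88}, and its relation to Radon transforms was exploited by Lions~\cite{Lio94} and Wennberg~\cite{Wen94}. Alonso, Carneiro and Gamba~\cite{ACG10} proved \eqref{main-est} on the plane \eqref{scaling} for $\gamma\leq0$, under integrability conditions on the angular kernel that depend on the exponents. Their bound for $\gamma>0$ costs $\gamma$ moments. Ampatzoglou and L\'eger~\cite{AL25} obtained weighted estimates without this cost in $\R^3$, on part of the plane $1/p+1/q=1+1/r$.

The work closest to ours is that of He, Jiang, Kuo and Liang~\cite{HJKL24}. For $d=3$, $\mu=\nu=0$ and $0\leq\gamma\leq1$, their Theorem~1.1 asserts \eqref{main-est} for all $\ell\geq0$ and $1<p,q,r<\infty$ satisfying \eqref{scaling} and
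\begin{equation}\label{old-range}
\gamma/6\leq 1/r\leq 1-5\gamma/6 .
\end{equation}
It turns out that \eqref{old-range} is neither necessary nor sufficient. Our first result gives the exact range for every kernel \eqref{kernel}.

\begin{thm}\label{T:main}
Let $d\geq2$, let $B$ be given by \eqref{kernel}, let $\ell\geq0$, and let $1\leq p,q,r\leq\infty$ satisfy \eqref{scaling}. Below, $(s,\lambda)$ runs over the two pairs $(q,\mu)$ and $(p,\nu)$.

If $\gamma\geq0$, then \eqref{main-est} holds if and only if
\begin{gather}
\frac ds>\gamma+1-\lambda,\label{C1}\\
\frac2s\geq\frac{(d+1)\gamma}{d}+3-d-\lambda,\qquad
\frac{2d-2}{s}\geq\frac{(2d-1)\gamma}{d}+1-\lambda,\label{C2}\\
\frac{d-2}{s}+\frac1r\geq\frac{(d-1)\gamma}{d},\qquad
\frac{\gamma+2-d}{2}\leq\frac1r\leq1-\frac{\gamma}{d-1}.\label{C3}
\end{gather}

If $\gamma<0$, then \eqref{main-est} holds if and only if $p,q>1$, $r<\infty$ and \eqref{C1} holds.
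\end{thm}

For the kernels of \cite{HJKL24}, most of these conditions are redundant.

\begin{cor}\label{C:iso}
In Theorem~\ref{T:main}, let $\mu=\nu=0$ and $0\leq\gamma\leq d-2$. Then \eqref{main-est} holds if and only if
\[
p,q<\frac{d}{1+\gamma}\qquad\text{and}\qquad\frac1r\leq1-\frac{\gamma}{d-1}.
\]
\end{cor}

\begin{rem}
For hard spheres in $\R^3$, \eqref{old-range} allows only $r=6$, while Corollary~\ref{C:iso} gives estimates for every $2\leq r<\infty$. On the other hand, the restriction $p,q<3/(1+\gamma)$ is missing from \cite[Theorem~1.1]{HJKL24}, and it is easy to see that it is needed. Carleman's representation for that kernel reads
\[
Q^+(f,g)(v)=\int_{\R^3}\frac{f(v+x)}{|x|}\int_{x^\perp}g(v+y)\,|x-y|^{\gamma-1}\,dy\,dx .
\]
The function $g=\lr{v}^{-1-\gamma}/\log(2+|v|)$ belongs to $L^q$ for all $q\geq3/(1+\gamma)$, and it makes the inner integral infinite.
\end{rem}

\begin{rem}
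For hard spheres in dimension $d\geq3$ the conditions reduce to $p<d/2$, $q<d/(d-1)$ and $r\geq(d-1)/(d-2)$. In dimension two, \eqref{C3} rules out every $\gamma>2/3$. For $d=3$ and $\mu=\nu=0$ the largest possible $\gamma$ is $4/3$, where the only estimate is $L^{9/8}\times L^{9/8}\to L^3$. By positivity, all our upper bounds apply to kernels dominated by a multiple of \eqref{kernel}.
\end{rem}

The second half of \cite[Theorem~1.1]{HJKL24} uses the weight to leave the plane \eqref{scaling}. Our second result says how far this is possible. Put
\[
\ell_*=\gamma+d\Big(1+\frac1r-\frac1p-\frac1q\Big),\qquad
\ell_c=\max\Big\{\ell_*,\;2\gamma+1+\frac1r-\frac{2d-1}{\max(p,q)}\Big\}.
\]
The case $\ell_*=0$ is \eqref{scaling}.

\begin{thm}\label{T:weight}
Let $d\geq3$, $\mu=\nu=0$, $0\leq\gamma\leq d-2$ and $1\leq p,q,r\leq\infty$. If $\ell_*<0$, then \eqref{main-est} fails for every $\ell$. If $\ell_*>0$, then \eqref{main-est} holds for some $\ell\in\R$ if and only if
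\begin{equation}\label{W}
\frac\gamma d\leq\frac1s-\frac1r\leq1-\frac1d\quad(s=p,q),\qquad
\min\Big\{\frac1p,\frac1q,1-\frac1r\Big\}\geq\frac{\gamma}{d-1},
\end{equation}
where the upper bound $1-1/d$ must be strict when $r=\infty$. In that case \eqref{main-est} holds for all $\ell>\ell_c$ and fails for all $\ell<\ell_c$.
\end{thm}

\begin{rem}
The main theorem of \cite{AL25} treats the part of $Q^+$ where $|v'|\leq|v_*'|$. Applied to both parts for hard spheres in $\R^3$, it gives \eqref{main-est} for $(p,q,r)=(2,2,\infty)$ and $\ell>1$. On the same plane $1/p+1/q=1+1/r$, Theorem~\ref{T:weight} shows that the exact range is $3/2\leq p,q\leq2$, with $\ell_c=1$. The paper \cite{AL25} also allows some $\gamma>1$, which Theorem~\ref{T:weight} does not cover when $d=3$. We do not decide the borderline weight $\ell=\ell_c$.
\end{rem}

\begin{rem}
The application to the Cauchy problem in \cite[Section~6]{HJKL24} uses \eqref{main-est} with $d=3$, $1/p=1/q=4/9-\varepsilon$ and $1/r=2/9-2\varepsilon$, where $0<\varepsilon<1/9$. By Theorem~\ref{T:weight}, this estimate is true for $\ell>1+\gamma$ if $\gamma/3-2/9\leq\varepsilon\leq4/9-\gamma/2$, and is false for every weight otherwise. Thus that argument needs a different input when $\gamma>4/5$. We make no claim about the well-posedness statement itself.
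\end{rem}

The proofs use positivity in place of Fourier integral operators. We cut $Q^+$ into dyadic pieces in the angle and let $\gamma$ vary with the exponents, so that H\"older's inequality reduces the bound for each piece to seven triples $(p,q,r)$. Section~\ref{S:red} states the bounds for the pieces, and Section~\ref{S:geo} describes the geometry of the exponents. The pieces are estimated in Section~\ref{S:pieces} and summed at the endpoints in Section~\ref{S:end}. Section~\ref{S:nec} contains the counterexamples, and Section~\ref{S:weight} proves Theorem~\ref{T:weight}. Three general tools are collected in Section~\ref{S:tools}.

\medskip
\noindent{\bf Notations}\hfil\\
All functions are non-negative and Borel measurable. We write $\lr{v}=(1+|v|^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$. The conjugate exponent of $p$ is $p'$; in particular $d'=d/(d-1)$. The ball of radius $R$ about the origin is $B_R$. Constants in $\lesssim$ and $\approx$, and small constants $c>0$, depend only on the dimension and the exponents.

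\section{$L^p$ estimate for the gain term}\label{S:red}

We begin with Carleman's representation~\cite{Car33}. From now on
\[
x=v'-v,\qquad y=v'_*-v,\qquad \rho=|x-y|=|v-v_*|,
\]
so that $x\perp y$, $\cos\theta=|x|/\rho$ and $\sin\theta=|y|/\rho$. For fixed $\omega$ we have $x=-t\omega$ and $v-v_*=t\omega-y$, with $t>0$ and $y\in\omega^\perp$. Hence $dv_*\,d\omega=|x|^{2-d}\delta(x\cdot y)\,dx\,dy$, and
\begin{equation}\label{Carleman}
\int Q^+(f,g)h\,dv=\int f(v')g(v'_*)h(v)\,\rho^{\gamma+2-d}\Big(\frac{|x|}{\rho}\Big)^{\mu}\Big(\frac{|y|}{\rho}\Big)^{\nu}d\m ,
\end{equation}
where $d\m=\delta(x\cdot y)\,dx\,dy\,dv$. For fixed $v,x$, this measure is $|x|^{-1}$ times Lebesgue measure on $x^\perp$, and likewise with $x,y$ exchanged. For fixed $v',v_*'$, it is $\rho^{-1}$ times surface measure on the sphere with diameter $[v',v'_*]$.

We record the exponents as a point
\[
\beta=(\beta_1,\beta_2,\beta_3)=(1/p',\,1/q',\,1/r)\in[0,1]^3,
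\]
and put $|\beta|=\beta_1+\beta_2+\beta_3$, $\sigma=\beta_1+\beta_3$ and $\beta^*=(\beta_2,\beta_1,\beta_3)$. Then \eqref{scaling} reads $|\beta|=1-\gamma/d$. For a kernel $K(v,x,y)\geq0$, let $\cN_\beta(K)$ be the least $C$ such that
\[
\int K\,f(v')g(v'_*)h(v)\,d\m\leq C\|f\|_p\|g\|_q\|h\|_{r'} .
\]
If $\beta=\sum\vartheta_i\beta^{(i)}$ is a convex combination with $\vartheta_i>0$, then
\begin{equation}\label{Holder}
\cN_\beta\Big(\prod K_i^{\vartheta_i}\Big)\leq\prod\cN_{\beta^{(i)}}(K_i)^{\vartheta_i}.
\end{equation}
To see this, normalize the three functions, write $f=\prod(f^{p/p_i})^{\vartheta_i}$ (replace $f$ by $1$ if $p=\infty$), do the same for $g$ and $h$, and apply H\"older's inequality.

For $l\in\mathbb Z$, let $\chi_l$ be the indicator function of $\{2^l\leq|y|/|x|<2^{l+1}\}$, and define
\[
K_l^\beta=\rho^{2-d|\beta|}\chi_l .
\]
Under \eqref{scaling}, the kernel in \eqref{Carleman} is comparable to
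\begin{equation}\label{split}
\sum_{l\geq0}2^{-l\mu}K^\beta_l+\sum_{l<0}2^{l\nu}K^\beta_l .
\end{equation}
Exchanging $x$ and $y$ replaces $(\beta,l)$ by $(\beta^*,-l-1)$, so it is enough to study $l\geq0$.

The answer is expressed through the affine functions
\begin{align*}
E_1&=\beta_1+(d-1)\beta_2+d\beta_3, & L_1&=d\sigma-1,\\
E_2&=(d-1)\beta_1+\beta_2+d\beta_3, & L_2&=(d-1)|\beta|+2\sigma-2,\\
E_3&=d\beta_1+d\beta_2+\beta_3, & L_3&=|\beta|+(2d-2)\sigma-2,\\
E_4&=\tfrac d2|\beta|+\beta_3 .
\end{align*}
We set
\[
\cO=\{\beta\in[0,1]^3:\ |\beta|\leq1,\ E_1,\dots,E_4\geq1\},\qquad\kappa=\min(L_1,L_2,L_3).
\]
Under \eqref{scaling} we have $\sigma=1/q-\gamma/d$. Substitution shows that for $\gamma\geq0$ condition \eqref{C3} means $\beta\in\cO$. For $(s,\lambda)=(q,\mu)$, conditions \eqref{C1} and \eqref{C2} mean
\begin{equation}\label{L-cond}
L_1(\beta)+\mu>0,\qquad L_2(\beta)+\mu\geq0,\qquad L_3(\beta)+\mu\geq0,
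\end{equation}
and for $(p,\nu)$ they are the same inequalities for $(\beta^*,\nu)$.

The following three lemmas are proved in Sections~\ref{S:pieces} and~\ref{S:end}.

\begin{lem}\label{L:piece}
If $\beta\in\cO$ and $l\geq0$, then $\cN_\beta(K_l^\beta)\lesssim2^{-l\kappa(\beta)}$.
\end{lem}

\begin{lem}\label{L:soft}
If $\beta\in(0,1]^3$, $1<|\beta|<2$ and $k<\min(d-1,L_1(\beta))$, then $\cN_\beta(K_l^\beta)\lesssim2^{-lk}$ for $l\geq0$.
\end{lem}

\begin{lem}\label{L:end}
Let $\mathbb K^\beta=\sum_{l\geq0}2^{l\kappa(\beta)}K_l^\beta$. If $\beta\in\cO$ and $\kappa(\beta)<L_1(\beta)$, then $\cN_\beta(\mathbb K^\beta)<\infty$.
\end{lem}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T:main}]
Conservation of energy gives $\lr v\leq\lr{v'}\lr{v'_*}$, so we may take $\ell=0$. By symmetry it suffices to bound the first sum in \eqref{split}. Let $\gamma\geq0$. If $\kappa(\beta)+\mu>0$, we add up the bounds of Lemma~\ref{L:piece}. Otherwise \eqref{L-cond} gives $-\mu=\kappa(\beta)<L_1(\beta)$, and Lemma~\ref{L:end} applies. If $\gamma<0$, then $-\mu<\min(d-1,L_1(\beta))$, and we add up the bounds of Lemma~\ref{L:soft}.
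\end{proof}

We note two consequences of the definitions. Since $E_2=|\beta|+(d-2)\sigma+\beta_3$ and $E_1(\beta)=E_2(\beta^*)$,
\begin{equation}\label{crit}
\begin{aligned}
|\beta|\geq\tfrac2d,\quad\beta_1+\beta_3\geq\tfrac1d,\quad\beta_2+\beta_3\geq\tfrac1d\quad&\Longrightarrow\quad E_1,E_2,E_4\geq1,\\
|\beta|\geq\tfrac2d,\quad\sigma>\tfrac1d\quad&\Longrightarrow\quad\kappa>0 .
\end{aligned}
\end{equation}
When $\mu=\nu=0$ and $0\leq\gamma\leq d-2$, the conditions of Theorem~\ref{T:main} therefore reduce to \eqref{C1} and $E_3\geq1$. This gives Corollary~\ref{C:iso}.

\section{Decomposition of $\cO$}\label{S:geo}

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and let
\[
P_1=\frac{(0,1,1)}{d+1},\quad P_2=\frac{(1,0,1)}{d+1},\quad M_1=\frac{(0,1,1)}{d},\quad M_3=\frac{(1,1,0)}{d}.
\]
These seven points lie in $\cO$, and the $L_i$ take the following values there.
\[
\renewcommand{\arraystretch}{1.25}
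\begin{array}{c|ccccc}
 &e_1,e_3&e_2&M_1,M_3&P_1&P_2\\ \hline
L_1&d-1&-1&0&-\frac1{d+1}&\frac{d-1}{d+1}\\
L_2&d-1&d-3&0&-\frac2{d+1}&0\\
L_3&2d-3&-1&0&-\frac2{d+1}&\frac{2d-4}{d+1}\\ \hline
\kappa&d-1&-1&0&-\frac2{d+1}&0
\end{array}
\]
Hence $\kappa=L_i$ on the convex hull of $\cV_i$, where
\begin{gather*}
\cV_1=\{e_1,e_2,e_3,M_1,M_3\},\qquad\cV_2=\{e_1,e_3,M_1,M_3,P_1,P_2\},\\
\cV_3=\{e_2,M_1,M_3,P_1\}.
\end{gather*}

\begin{lem}\label{L:geo}
{\rm(a)} $\cO=\conv\cV_1\cup\conv\cV_2\cup\conv\cV_3$.

{\rm(b)} Let $\beta\in\cO$ and $\kappa(\beta)<L_1(\beta)$. Then, for $i=2$ or $i=3$, the point $\beta$ is a convex combination of points of $\conv\cV_i$ lying on the half-open segments
\begin{gather}
[P_1,e_2),\quad[P_1,e_3),\quad[P_1,M_1),\quad[P_2,e_1),\quad[P_2,e_3),\label{five}\\
[P_1,M_3),\quad[P_2,M_3).\label{two}
\end{gather}
\end{lem}

\begin{proof}
(a) Let $\Delta_1,\dots,\Delta_4$ be the triangles $e_1P_2M_3$, $e_2P_1M_3$, $e_3P_1P_2$ and $P_1P_2M_3$. We have $E_j=1$ on $\Delta_j$, and the cones over these triangles cover the closed octant. If $\beta\in\cO$ is in the cone over $\Delta_j$, it lies between $\beta/E_j(\beta)\in\Delta_j$ and $\beta/|\beta|$. Thus $\cO=\conv\{e_1,e_2,e_3,P_1,P_2,M_3\}$. If also $E_i(\beta)=1$ for some $i$, then $\beta/E_j(\beta)\in\cO$ forces $E_j(\beta)=1$, so $\beta\in\Delta_j$.

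Now let $\beta\neq M_1$, and follow the ray from $M_1$ through $\beta$ to its last point in $\cO$. The first coordinate does not decrease along the ray. So that point lies in some $\Delta_j$, or in one of the faces $|\beta|=1$, $\beta_2=0$, $\beta_3=0$, which are the triangles $e_1e_2e_3$, $e_1e_3P_2$, $e_1e_2M_3$. Each of these seven triangles has its vertices in a single $\cV_i$, and $M_1$ belongs to every $\cV_i$.

(b) Write $\beta$ as a convex combination of some $\cV_i$. Since $\beta\notin\conv\cV_1$, we have $i\in\{2,3\}$, and $P_1$ or $P_2$ has positive weight. If $i=2$, we can move a small amount of weight using the affine relations
\begin{align*}
(d^2-1)P_1+2e_1&=d(d-2)M_1+dM_3+(d+1)P_2,\\
(d+1)P_2+d(d-1)M_1&=(d^2-1)P_1+e_1+e_3 .
\end{align*}
In this way we arrange that $P_2$ has positive weight whenever $e_1$ does, and $P_1$ has positive weight whenever $M_1$ does. For either value of $i$, each point other than $P_1,P_2$ that is used is then joined by one of the seven segments to a $P_j$ of positive weight. Sharing the weight of $P_j$ among these segments proves (b).
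\end{proof}

\section{Boundedness of $K_l^\beta$}\label{S:pieces}

For a function $g$ on $\R^n$, $n\geq2$, let
\[
\mathcal Rg(\omega,t)=\int_{\omega^\perp}g(t\omega+y)\,dy,\qquad\omega\in S^{n-1},\ t>0,
\]
and let $\mathcal R_lg$ be the same integral restricted to $2^lt\leq|y|<2^{l+1}t$. Norms are taken with respect to $dt\,d\omega$. The first assertion below is due to Oberlin and Stein~\cite{OS82}. We repeat the multilinear argument of Drury~\cite{Dru84} and Christ~\cite{Chr84} because it also yields the second.

\begin{lem}\label{L:Radon}
If $\|g\|_{(n+1)/n}=\|\tilde g\|_{(n+1)/n}=1$, then $\|\mathcal Rg\|_{n+1}\lesssim1$ and
\[
\big\|(\mathcal R_lg\cdot\mathcal R_k\tilde g)^{1/2}\big\|_{n+1}\lesssim2^{-c|l-k|},\qquad l,k\in\mathbb Z .
\]
\end{lem}

\begin{proof}
By Young's convolution inequality,
\[
\int\tilde g\Big(\sum_{i=1}^n\lambda_iz_i\Big)\prod_{i=1}^ng(z_i)\,dz\leq\prod_{i=1}^n|\lambda_i|^{-n/(n+1)} .
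\]
Integrate the right side over the part of $\{\sum\lambda_i=1\}$ where $\max|\lambda_i|\approx2^j$, using the $n-1$ smaller variables as coordinates. The result is $O(2^{-jn/(n+1)}2^{j(n-1)/(n+1)})=O(2^{-j/(n+1)})$. Since $\max|\lambda_i|\geq1/n$, Drury's identity (Lemma~\ref{L:Drury}) gives the first assertion.

Let $l\leq k$, and apply the identity to $\int(\mathcal R_lg)^n\mathcal R_k\tilde g$. The points $z_i=t\omega+y_i$ that contribute satisfy $y_0=\sum_{i\geq1}\lambda_iy_i$, with $|y_0|\geq2^kt$ and $|y_i|<2^{l+1}t$ for $i\geq1$. Hence $\max|\lambda_i|\gtrsim2^{k-l}$, and the integral is $O(2^{-(k-l)/(n+1)})$. We conclude by H\"older's inequality, since $(ab)^{\frac{n+1}2}=(a^nb)^{\frac{n+1}{2n}}(b^{n+1})^{\frac{n-1}{2n}}$.
\end{proof}

\begin{lem}\label{L:slice}
Let $Z,W>0$ and $\tau\in\R$. Let $\Omega$ be the set of $(z,w)\in\R^d\times\R^d$ with $|z|\approx Z$, $|w|\approx W$ and $|z\cdot w|\leq|z||w|/\sqrt2$. Then, uniformly in $Z,W,\tau$,
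\[
\iint_\Omega F(z)G(w)\,\delta(z\cdot w-\tau)\,dz\,dw\lesssim\|F\|_{d'}\|G\|_{d'} .
\]
\end{lem}

\begin{proof}
By scaling, let $Z=W=1$. On $\Omega$ we have $\sum_{i<j}(z_iw_j-z_jw_i)^2\gtrsim1$, so $|z_i|\approx|w_j|\approx1$ for some $i\neq j$. It suffices to treat $(i,j)=(1,2)$. Write $z=(z_1,z_2,z'')$ and $w=(w_1,w_2,w'')$, fix $z_1$ and $w_2$, and substitute $a=z_2w_2$, $b=\tau-z_1w_1$. The Jacobians are comparable to $1$. We claim that
\[
\iint F(a,z'')G(b,w'')\,\delta(a+z''\cdot w''-b)\lesssim\|F\|_{L^{d'}(\R^{d-1})}\|G\|_{L^{d'}(\R^{d-1})}.
\]
For $d=2$ this is the Cauchy--Schwarz inequality. For $d\geq3$, the integral in $(a,z'')$ is $\lr{w''}^{-1}$ times the integral of $F$ over the hyperplane $\{a+z''\cdot w''=b\}$, and in these coordinates $dt\,d\omega=\lr{w''}^{-d}db\,dw''$. So the claim is Lemma~\ref{L:Radon} with $n=d-1$. Integrating over the bounded range of $z_1,w_2$ finishes the proof.
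\end{proof}

Taking $\tau=0$ and functions of the direction only, we recover the bound for the Funk transform,
\begin{equation}\label{Funk}
\iint_{S^{d-1}\times S^{d-1}}\Phi(\omega)\Psi(\omega')\,\delta(\omega\cdot\omega')\,d\omega\,d\omega'\lesssim\|\Phi\|_{d'}\|\Psi\|_{d'} .
\end{equation}

When $p=1$ and $K=K(x,y)$, we can freeze $v'$ and translate it to $0$. This gives $\cN_\beta(K)\leq\|U[K]\|_{L^q\to L^r}$, where
\[
U[K]g(v)=\frac1{|v|}\int_{v^\perp}K(-v,y)\,g(v+y)\,dy .
\]
With $v'=0$ we shall also use the variables $z=v'_*$ and $w=v/|v|^2$. The angle between $z$ and $w$ is $\theta$, and
\begin{equation}\label{inversion}
\delta(x\cdot y)\,dv=|w|^{2-2d}\,\delta(z\cdot w-1)\,dw .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:piece}]
The function $\kappa$ is affine on each $\conv\cV_i$. By Lemma~\ref{L:geo}(a) and \eqref{Holder}, it suffices to treat the seven points. At those with $\beta_1=0$ our argument bounds $U[K_l^\beta]$, and the analogous statement holds when $\beta_2=0$. This will be used in Section~\ref{S:end}.

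\emph{The points $e_1,e_2,e_3$.} Let $\beta$ be arbitrary and $\alpha=d-d|\beta|$. On the support of $\chi_l$ we have $\rho\approx|y|\approx2^l|x|$. Integrating over a disc or a spherical cap, with the other two velocities fixed, we get
\begin{equation}\label{marginals}
\begin{gathered}
\int K_l^\beta\,\delta(x\cdot y)\,dv'\lesssim2^{-l(d-1)}|y|^\alpha,\qquad
\int K_l^\beta\,\delta(x\cdot y)\,dv\lesssim2^{-l(d-1)}\rho^\alpha,\\
\int K_l^\beta\,\delta(x\cdot y)\,dv_*'\lesssim2^{l(1+\alpha)}|x|^\alpha .
\end{gathered}
\end{equation}
For $\alpha=0$ these are the required bounds at $e_1$, $e_3$ and $e_2$.

\emph{The points $P_1,P_2$.} We have $U[|x|^{2/(d+1)}]g(t\omega)=t^{-(d-1)/(d+1)}\mathcal Rg(\omega,t)$. By Lemma~\ref{L:Radon} this operator maps $L^{(d+1)/d}$ to $L^{d+1}$, so
\begin{equation}\label{P1}
\cN_{P_1}(|x|^{2/(d+1)})=\cN_{P_2}(|y|^{2/(d+1)})<\infty .
\end{equation}
It remains to note that, for $l\geq0$,
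\begin{equation}\label{P-kernels}
2^{l\kappa(P_1)}K_l^{P_1}\approx|x|^{2/(d+1)}\chi_l,\qquad2^{l\kappa(P_2)}K_l^{P_2}\approx|y|^{2/(d+1)}\chi_l .
\end{equation}

\emph{The points $M_1,M_3$.} Here $K_l^\beta=\chi_l$. At $M_3$, fix $v$ and apply Lemma~\ref{L:slice} with $\tau=0$ on $|x|\approx2^j$, $|y|\approx2^{j+l}$. The sum over $j$ is $O(\|f\|_{d'}\|g\|_{d'})$ by the Cauchy--Schwarz inequality, because $d'\leq2$. At $M_1$, use \eqref{inversion}. The map $h\mapsto|w|^{2-2d}h(w/|w|^2)$ is an isometry of $L^{d'}$, and on the region of integration $\cos\theta\leq1/\sqrt2$ and $|z||w|\approx2^l$. Apply Lemma~\ref{L:slice} with $\tau=1$ on $|z|\approx2^j$, $|w|\approx2^{l-j}$, and sum in the same way.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:soft}]
The set $\{\beta\in[0,1]^3:1\leq|\beta|\leq2\}$ is the octahedron with vertices $e_i$ and $e_i+e_j$, $i\neq j$. Suppose first that $\beta_i=1$ for some $i$. Then $\beta$ is in the relative interior of the triangular face $\{\beta_i=1\}$. By \eqref{marginals} and the Hardy--Littlewood--Sobolev inequality, $\cN_\beta(K_l^\beta)\lesssim2^{-la(\beta)}$, where $a=d-1$ if $i=1,3$ and $a=L_1$ if $i=2$. On each of the three faces, $a$ is the affine function equal to $-1$ at $e_2$ and to $d-1$ at the other vertices.

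Otherwise $\beta$ is an interior point. The plane $\sigma=1$ cuts the octahedron into two pyramids, with apices $e_2$ and $e_1+e_3$. So every point of the octahedron is a convex combination of the vertices with weight $(1-\sigma)_+$ on $e_2$. By mixing in a small multiple of the centre, we can represent $\beta$ with six positive weights and with the weight $\vartheta$ of $e_2$ arbitrarily close to $(1-\sigma)_+$. Split the weight of $e_i+e_j$ equally between the faces $\{\beta_i=1\}$ and $\{\beta_j=1\}$. This writes $\beta$ as a convex combination of relative interior points of the three faces. Then \eqref{Holder} gives the exponent $d-1-d\vartheta$, which is arbitrarily close to $\min(d-1,L_1)$.
\end{proof}

\section{Boundedness of $\mathbb K^\beta$ and proof of Lemma~\ref{L:end}}\label{S:end}

On the support of $\mathbb K^\beta$, the function $\log\mathbb K^\beta$ is affine in $\beta\in\conv\cV_i$. By Lemma~\ref{L:geo}(b) and \eqref{Holder}, it suffices to prove Lemma~\ref{L:end} on the segments \eqref{five} and \eqref{two}. The points $P_1,P_2$ are covered by \eqref{P1} and \eqref{P-kernels}, so below $0<\vartheta<1$.

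\subsection{The segments \eqref{five}}
Let $T_l=U[|x|^{2/(d+1)}\chi_l]$ for $l\in\mathbb Z$. For unit vectors $g,\tilde g$ of $L^{(d+1)/d}$, we claim that
\begin{equation}\label{T-decay}
\|(T_lg\cdot T_k\tilde g)^{1/2}\|_{d+1}+\|(T^*_lg\cdot T^*_k\tilde g)^{1/2}\|_{d+1}\lesssim2^{-c|l-k|}.
\end{equation}
The bound for the first term is Lemma~\ref{L:Radon}. For the second, let
\[
A_lg(w)=\int g(z)\,\chi_l\,\delta(z\cdot w-1)\,dz .
\]
Since $\chi_l$ depends only on the angle between $z$ and $w$, the operator $A_l$ is symmetric. We have $T_lg(v)=|w|^{2d/(d+1)}A_lg(w)$ and $dv=|w|^{-2d}dw$, so the bound for the first term also holds with $A_l$ in place of $T_l$. Moreover $T_l^*=A_lJ$, where $Jh(w)=|w|^{-2d^2/(d+1)}h(w/|w|^2)$ is an isometry of $L^{(d+1)/d}$. This proves \eqref{T-decay}.

Let $\beta=\vartheta P_1+(1-\vartheta)V$ with $V\in\{e_2,e_3,M_1\}$. Then $p=1$ and $1<q<r<\infty$. Put $U_l=U[2^{l\kappa(\beta)}K_l^\beta]$ for $l\geq0$, and let $U_l^V$ be the same operator at $V$. By Section~\ref{S:pieces}, the $U_l^V$ are uniformly bounded from $L^{q_1}$ to $L^{r_1}$, where $q_1,r_1$ are the exponents of $V$. By \eqref{P-kernels} and H\"older's inequality we have, pointwise,
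\[
U_lg\lesssim\big(T_l(g^{qd/(d+1)})\big)^{\vartheta}\big(U_l^V(g^{q/q_1})\big)^{1-\vartheta},
\]
and there is a corresponding bound for $U_l^*$. Another application of H\"older's inequality, with \eqref{T-decay}, gives
\[
\|(U_lg\cdot U_k\tilde g)^{1/2}\|_r+\|(U_l^*h\cdot U_k^*\tilde h)^{1/2}\|_{q'}\lesssim2^{-c\vartheta|l-k|}
\]
for unit vectors $g,\tilde g\in L^q$ and $h,\tilde h\in L^{r'}$. By Lemma~\ref{L:orth}, $U[\mathbb K^\beta]=\sum_lU_l$ is bounded from $L^q$ to $L^r$.

On $[P_2,e_1)$ and $[P_2,e_3)$ we freeze $v_*'$ instead of $v'$. The argument is the same, with $T_{-l-1}$ in place of $T_l$.

\subsection{The segments \eqref{two}}
At $\beta=\vartheta P_1+(1-\vartheta)M_3$ we have $\mathbb K^\beta\lesssim|x|^{2\vartheta/(d+1)}$, and at $\beta^*=\vartheta P_2+(1-\vartheta)M_3$ we have $\mathbb K^{\beta^*}\lesssim|y|^{2\vartheta/(d+1)}$. By symmetry, both cases follow from
\begin{equation}\label{edge}
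\cN_\beta(|x|^{2\vartheta/(d+1)})<\infty .
\end{equation}

Let $F=f^p$, $G=g^q$ and $H=h^{r'}$ have integral $1$. The exponents are
\[
\frac1p=\vartheta+\frac{1-\vartheta}{d'},\qquad\frac1q=\frac{\vartheta d}{d+1}+\frac{1-\vartheta}{d'},\qquad\frac1{r'}=\frac{\vartheta d}{d+1}+1-\vartheta .
\]
In polar coordinates $x=t\omega$, $y=s\omega'$,
\[
d\m=t^{d-1}s^{d-1}\,\frac{dt}t\,\frac{ds}s\;\delta(\omega\cdot\omega')\,d\omega\,d\omega'\,dv ,
\]
so the integrals in $t$ and $s$ separate. Let
\[
\Phi_v(\omega)=\int_0^\infty F(v+t\omega)\,t^{d-1}dt,\qquad\Psi_v(\omega')=\int_0^\infty G(v+s\omega')\,s^{d-1}ds .
\]
Both have integral $1$ over the sphere. Lemma~\ref{L:Carlson} gives
\begin{align*}
\int f(v+t\omega)\,t^{d-1+\frac{2\vartheta}{d+1}}\frac{dt}t&\lesssim\Big(\int F(v+t\omega)\,t^{d-1+\frac2{d+1}}\frac{dt}t\Big)^\vartheta\Phi_v(\omega)^{\frac{1-\vartheta}{d'}},\\
\int g(v+s\omega')\,s^{d-1}\frac{ds}s&\lesssim\Big(\int G(v+s\omega')^{\frac d{d+1}}s^{d-1}\frac{ds}s\Big)^\vartheta\Psi_v(\omega')^{\frac{1-\vartheta}{d'}} .
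\end{align*}
By H\"older's inequality in $(v,\omega,\omega')$, the form in \eqref{edge} is at most a constant times $I_0^\vartheta I_1^{1-\vartheta}$, where
\begin{align*}
I_0&=\int F(v')\,G(v_*')^{\frac d{d+1}}H(v)^{\frac d{d+1}}|x|^{\frac2{d+1}}\,d\m,\\
I_1&=\int H(v)\iint\Phi_v(\omega)^{1/d'}\Psi_v(\omega')^{1/d'}\delta(\omega\cdot\omega')\,d\omega\,d\omega'\,dv .
\end{align*}
These are bounded by \eqref{P1} and \eqref{Funk}, respectively. This proves \eqref{edge} and Lemma~\ref{L:end}.\qed

\section{Necessary conditions}\label{S:nec}

We now complete the proof of Theorem~\ref{T:main}. Assume \eqref{main-est} and \eqref{scaling}. Applying the estimate to $f(\cdot/\varepsilon)$ and $g(\cdot/\varepsilon)$, with $f,g$ compactly supported, and letting $\varepsilon\to0$, we may assume $\ell=0$. By symmetry it suffices to obtain the conditions for $(q,\mu)$.

\emph{Boxes.} Write $z=(z_1,\bar z,z_d)$ with $\bar z\in\R^{d-2}$. Let $0<a\leq\varepsilon\leq1$, $0<b\leq1$ and $\eta=ab\leq\varepsilon^2$. Let $f,g,h$ be the indicator functions of
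\begin{align*}
\mathcal A&=\{3\varepsilon\leq z_1\leq4\varepsilon,\ |\bar z|\leq a,\ |z_d|\leq8\eta\},\\
\mathcal B&=\{|z_1|\leq\eta/\varepsilon,\ |\bar z|\leq b,\ 3\leq z_d\leq4\},\\
\mathcal C&=\{|z_1|\leq\eta/\varepsilon,\ |\bar z|\leq\min(a,b),\ |z_d|\leq\eta\}.
\end{align*}
On $\mathcal A\times\mathcal B\times\mathcal C$ we have $|x|\approx\varepsilon$, $|y|\approx1$, $y_d\geq2$ and $|x_1y_1+\bar x\cdot\bar y|\leq14\eta$. So for every choice of the other coordinates, the equation $x\cdot y=0$ has a solution with $|v'_d|\leq8\eta$. Hence \eqref{Carleman} is $\gtrsim\varepsilon^\mu\eta^{-1}|\mathcal A||\mathcal B||\mathcal C|$, and
\[
\varepsilon^\mu\eta^{-1}\big(\varepsilon\eta a^{d-2}\big)^{\beta_1}\big(\varepsilon^{-1}\eta b^{d-2}\big)^{\beta_2}\big(\varepsilon^{-1}\eta^2\min(a,b)^{d-2}\big)^{\beta_3}\lesssim1 .
\]
With $\varepsilon=1$ and $\eta\to0$, the choices $(a,b)=(1,\eta)$, $(\eta,1)$ and $(\sqrt\eta,\sqrt\eta)$ give $E_1,E_2,E_4\geq1$. With $\eta=\varepsilon^2\to0$, the choices $(a,b)=(\varepsilon,\varepsilon)$ and $(\varepsilon^2,1)$ give $L_2+\mu\geq0$ and $L_3+\mu\geq0$.

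\emph{A shell.} Let $f,g$ be the indicator functions of balls of radius $\eta$ about antipodal points of the unit sphere, and let $h$ be that of $\{||v|-1|\leq2\eta\}$. Every sphere with diameter $[v',v_*']$ lies in this shell, so \eqref{Carleman} is $\gtrsim\eta^{2d}$. Letting $\eta\to0$ gives $E_3\geq1$.

\emph{A tail.} Let $f=h=\one_{B_1}$ and $g=|z|^{-d/q}\one_{\{1\leq|z|\leq2R\}}$. Integrating over $y\in x^\perp$ for $|x|\approx1$, and using $\gamma+1-d/q=-L_1$, we find for large $R$ that
\[
\int_2^Rs^{-(L_1+\mu)}\,\frac{ds}s\lesssim(\log R)^{1/q}.
\]
If $q>1$, this gives $L_1+\mu>0$. If $q=1$, then $\sigma=|\beta|$. In that case either $\sigma\geq1$ and $L_1\geq d-1>-\mu$, or $\sigma<1$ and $L_1>L_2\geq-\mu$. Thus \eqref{C1}--\eqref{C3} are necessary.

\emph{Soft potentials.} Let $\mathcal S_R=\{R\leq|z|\leq4R\}$. For $R\geq10$, confine any one of $v',v_*',v$ to $B_1$ and the other two to $\mathcal S_R$. Integrating first over a hyperplane shows that, within this set,
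\begin{equation}\label{annuli}
\m\{|x|\approx|y|\approx R\}\gtrsim R^{2d-2}.
\end{equation}
Suppose $\beta_i=0$. Take the $i$-th function to be $\one_{B_1}$, and for $j\neq i$ take the $j$-th function to be $\sum_RR^{-d(1-\beta_j)}\one_{\mathcal S_R}$, summed over $R=10,10^2,\dots,10^N$. By \eqref{annuli}, each $R$ contributes $\gtrsim1$ to \eqref{Carleman}. Hence $N\lesssim N^{2-|\beta|}$, which is impossible when $\gamma<0$. So $p,q>1$ and $r<\infty$ in that case.\qed

\section{Weighted estimates}\label{S:weight}

In this section we prove Theorem~\ref{T:weight}. Put $\Gamma=1-\gamma/d\in[2/d,1]$. The kernel in \eqref{Carleman} is $\rho^{2-d\Gamma}$, we have $\ell_*=d(|\beta|-\Gamma)$, and \eqref{W} reads
\begin{equation}\label{W2}
\tfrac1d\leq\beta_i+\beta_3\leq\Gamma\quad(i=1,2),\qquad(d-1)\beta_j\leq d\Gamma-1\quad(j=1,2,3),
\end{equation}
with the first inequality strict if $\beta_3=0$.

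\subsection{Necessity}
Assume \eqref{main-est} for some $\ell\in\R$. Testing with $f=g=h=\one_{\mathcal S_R}$ gives $R^{\ell_*}\lesssim\lr R^\ell$ for all $R>0$. Thus $0\leq\ell_*\leq\ell$. By the symmetry between $f$ and $g$, the following examples give the other conditions.

If $g=\one_{B_3}$ and $f$ is supported in $B_1$, then $Q^+(f,g)\gtrsim|\cdot|^{-1}*f$ on $B_1$. Taking $f=\one_{B_\eta}$ with $\eta\to0$ gives $1/p-1/r\leq1-1/d$. If $r=\infty$, we need $|\cdot|^{-1}\in L^{p'}(B_1)$, so the inequality is strict.

In the remaining examples $f=\one_{B_1}$ and $R\to\infty$. The choice $g=h=\one_{\mathcal S_R}$ and \eqref{annuli} give $\beta_2+\beta_3\leq\Gamma$. Next, let $|z_0|=R$, let $g$ be the indicator function of the unit ball about $2z_0$, and let $h$ be that of $\{||v-z_0|-R|\leq2,\ |v|\geq R\}$. Then \eqref{Carleman} is $\gtrsim R^\gamma$ and the weights cancel, so $\gamma\leq(d-1)/r'$.

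Finally, write $z=(z_1,\tilde z)$, let $\tau\in\{1,R\}$ and $Y=\tau R$, and let $g$ be the indicator function of $\{|z_1-R|\leq6\tau,\ Y/2\leq|\tilde z|\leq3Y\}$. Suppose that $v'\in B_1$, $0\leq v_1-R\leq\tau$ and $|\tilde v|\leq1$. Then every $y\in x^\perp$ with $Y\leq|\tilde y|\leq2Y$ has $|y_1|\leq5\tau$, so $g(v+y)=1$. Hence $Q^+(f,g)(v)\gtrsim Y^{\gamma+1}/R$ for these $v$, and
\[
R^{\ell-1}Y^{\gamma+1}\tau^{1/r}\lesssim Y^\ell(\tau Y^{d-1})^{1/q}.
\]
For $\tau=1$ this gives $\gamma\leq(d-1)/q$. For $\tau=R$ it gives $\ell\geq2\gamma+1+1/r-(2d-1)/q$.

\subsection{Estimates when one velocity is bounded}
Let $D$ be the indicator function of $\{|v'|\leq1\}$. For a kernel containing the factor $D$, a bound at $\beta$ remains true when $\beta_1$ is increased.

\begin{lem}\label{L:gain}
Let $\beta\in\cO$.

{\rm(a)} For $l<0$, $\cN_\beta(D\lr x^{\beta_1-\beta_3}K_l^\beta)\lesssim2^{l\kappa(\beta^*)}$.

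{\rm(b)} If $\sigma\leq\beta_2$, then $\cN_\beta(D\lr x^{\beta_1}K_l^\beta)$ is $O(2^{-l\kappa(\beta)})$ for $l\geq0$ and $O(2^{l(d\beta_2+\beta_3-1)})$ for $l<0$.
\end{lem}

\begin{proof}
Lemma~\ref{L:piece} bounds $\cN_\beta(K_l^\beta)$ by $C2^{-l\kappa(\beta)}$ for $l\geq0$, and by $C2^{l\kappa(\beta^*)}$ for $l<0$. We first show that at $e_1$ and $M_3$ the factor $D\lr x^{\beta_1}$ can be inserted in these bounds.

At $e_1$, the bound comes from the area $X^{d-1}$ of a disc $\{x\in y^\perp:|x|\lesssim X\}$, where $X=2^{-l}|y|$. The integral of $D\lr x$ over this disc is $\lesssim\min(X,1)^{d-1}\lr X\lesssim X^{d-1}$.

At $M_3$, fix $v$. If $|v|\leq2$, then $D\lr x\lesssim1$. Otherwise $|x|$ lies in $I=[|v|-1,|v|+1]$, and $|y|\approx2^l|v|$. By H\"older's inequality,
\[
\Big\|\int_If(v+t\omega)\,t^{d-2}dt\Big\|_{L^{d'}(d\omega)}\leq\Big(\int_I\frac{dt}t\Big)^{1/d}\|f\|_{d'}\lesssim|v|^{-1/d}\|f\|_{d'} .
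\]
The corresponding norm for $g$ is $O(\|g\|_{d'})$, and \eqref{Funk} gives the claim.

At the points $e_2,e_3,P_1,P_2,M_1^*$ we have $\beta_1\leq\beta_3$. So (a) follows from \eqref{Holder} and Lemma~\ref{L:geo}(a) applied to $\beta^*$.

For (b), write $\beta$ as a convex combination of some $\cV_i$. The function $\sigma-\beta_2$ is non-negative on $\cV_2$ and positive at $P_2$, so $P_2$ is not used. At each of the other six points $V$, the factor $D\lr x^{V_1}$ can be inserted. Also $\kappa(V^*)\geq dV_2+V_3-1$ at these points, by the table and the value $\kappa(M_1^*)=2/d$. Now apply \eqref{Holder}.
\end{proof}

\begin{lem}\label{L:HLS}
If $\beta_2,\beta_3>0$ and $\beta_2+\beta_3=1/d<\beta_1$, then
\[
\cN_\beta\big(D\,\one_{\{|y|<|x|,\ |x|\geq1/2\}}\big)<\infty .
\]
\end{lem}

\begin{proof}
We may assume that $\beta_1$ is so close to $1/d$ that $|\beta|<1$ and $(d-1)\beta_1+\beta_3<1$. Since $|\beta|>2/d$, the point $\beta$ is then interior to $\cO$, and $L_2,L_3>0=L_1$ at $\beta^*$. So every $\alpha=(\beta_1,\alpha_2,\alpha_3)$ near $\beta$ lies in $\cO$ and has $\kappa(\alpha^*)=d(\alpha_2+\alpha_3)-1$. By Lemma~\ref{L:gain}(a), the part of the kernel with $|x|\approx X$ and $|y|\approx Y$ has
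\[
\cN_\alpha\lesssim X^{(d-1)\beta_1+\alpha_3-1}\,Y^{d(\alpha_2+\alpha_3)-1}.
\]
This is summable over dyadic $X\geq1/2$.

To sum in $Y$ we use a device of Bourgain~\cite{Bou85}. Fix $f$ with $\|f\|_p=1$, let $\alpha_2+\alpha_3=1/d$, and let $g=\one_E$, $h=\one_F$. Using the last bound with $\alpha_2\pm\eta$ in place of $\alpha_2$, we see that the part $|y|\approx Y$ contributes
\[
\lesssim|E|^{1-\alpha_2}|F|^{1-\alpha_3}\min_\pm\,(Y^d/|E|)^{\pm\eta},
\]
which is summable over dyadic $Y$. Thus the linear operator acting on $g$ is of restricted weak type at all points of the line $\alpha_2+\alpha_3=1/d$ near $\beta$. Since $q<r$, the Marcinkiewicz interpolation theorem \cite[Chapter~V]{SW71} gives the strong type.
\end{proof}

\subsection{Sufficiency}
Assume $\ell_*>0$, \eqref{W2} and $\ell>\ell_c$. Then $\beta_1,\beta_2>0$ and $2/d<|\beta|\leq2$. We must bound $\cN_\beta$ of the kernel $\lr v^\ell\lr{v'}^{-\ell}\lr{v_*'}^{-\ell}\rho^{2-d\Gamma}$, and by symmetry we may restrict it to $|v'|\leq|v_*'|$. On the set $R/2\leq\lr{v'}<R$, where $R=2,4,8,\dots$, we have $\lr v\lesssim R+|x|$ and $\lr{v'_*}\gtrsim R+\rho$. After a dilation by $R$, this set contributes at most $CR^{\ell_*-\ell}\cN_\beta(K)$, where
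\[
K=D\,\big(\lr x/\lr\rho\big)^\ell\rho^{2-d\Gamma}.
\]
Since $\ell>\ell_*$, it remains to show that $\cN_\beta(K)<\infty$.

\smallskip
\noindent{\bf Case 1.} \emph{The region $|x|\leq1$.} Here $K\lesssim\lr\rho^{-\ell}\rho^{2-d\Gamma}$. By scaling, the part $\rho\approx R$ contributes at most $CR^{\ell_*}\lr R^{-\ell}\cN_\beta(\one_{\{1\leq\rho<2\}})$, which is summable over all dyadic $R$ provided the last factor is finite.

To bound that factor, we may restrict to $|x|<|y|$ by symmetry. Since $1/p+1/q+1/r'\geq1$, a partition of $\R^d$ into cubes reduces us to the case where $g$ is supported in $B_1$ and $f,h$ in $B_3$. We may then lower $\beta_2$. If $\sigma>1/d$, lower it, if necessary, until $|\beta|\leq1$. The resulting point either has $|\beta|=1$ or is $\beta$ itself, so it lies in $\cO$ by \eqref{crit} and \eqref{W2}. It has $\kappa>0$ by \eqref{crit}, and we add up the bounds of Lemma~\ref{L:piece}. If $\sigma=1/d$, then $\beta_3>0$ and $\beta_2>1/d$, and we use Lemma~\ref{L:HLS} with $x$ and $y$ exchanged.

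\smallskip
\noindent{\bf Case 2.} \emph{The region $|x|>1$, when $\beta_2<\Gamma-1/d$.} Lower $\beta_1$ to $\Gamma-\beta_2-\beta_3$, and call the new point $\alpha$. Then $K\chi_l\leq K_l^\alpha$. By \eqref{crit} and \eqref{W2}, $\alpha\in\cO$ and $\kappa(\alpha)>0$, so Lemma~\ref{L:piece} controls the sum over $l\geq0$. If $\beta_2+\beta_3>1/d$, then $\kappa(\alpha^*)>0$, which controls the sum over $l<0$. If $\beta_2+\beta_3=1/d$, that sum is controlled by Lemma~\ref{L:HLS}, because $K\leq D$ in this region.

\smallskip
\noindent{\bf Case 3.} \emph{The region $|x|>1$, when $\beta_2\geq\Gamma-1/d$.} Now $\beta_3\leq1/d\leq\beta_2$. Let $\alpha=(\alpha_1,\beta_2,\beta_3)$, where
\begin{equation}\label{alpha}
\alpha_1=\min\Big\{\frac1d-\beta_3,\ \frac d{d-1}(\Gamma-\beta_2-\beta_3),\ 1-\beta_2-\beta_3\Big\}\in[0,\beta_1].
\end{equation}
Then $|\alpha|\leq1$ and $\alpha_1+\beta_3\leq\beta_2$, so $\alpha$ lies in the cone over $\Delta_2$. Whichever entry attains the minimum, $E_2(\alpha)\geq1$; for the second entry this holds because $E_2(\alpha)=d\Gamma-(d-1)\beta_2$. Hence $\alpha\in\cO$.

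Put $m=d(|\alpha|-\Gamma)$. The second entry in \eqref{alpha} ensures that $m\leq\alpha_1$. Since $\rho\approx2^{l_+}|x|$ on the support of $\chi_l$, where $l_+=\max(l,0)$, we have in this region
\[
K\chi_l\lesssim2^{(m-\ell)l_+}D\lr x^{\alpha_1}K_l^\alpha .
\]
We apply Lemma~\ref{L:gain}(b). The sum over $l<0$ converges because $d\beta_2+\beta_3>1$, the point $(\beta_2,\beta_3)=(1/d,0)$ being excluded. The sum over $l\geq0$ converges if $m-\kappa(\alpha)\leq\ell_c$.

To check this, note that at $\alpha$
\[
L_2-L_3=(d-2)(\beta_2-\alpha_1-\beta_3)\geq0,\qquad m-L_1=d\beta_2+1-d\Gamma\leq\ell_*,
\]
where the last inequality uses $\beta_1+\beta_3\geq1/d$. If the first or third entry attains the minimum in \eqref{alpha}, then $L_3-L_1=(d-1)(\alpha_1+\beta_3)+\beta_2-1\geq0$, and we are done. If the second entry does, then
\[
m-L_3=2-2d\Gamma+(2d-1)\beta_2+\beta_3=2\gamma+1+\frac1r-\frac{2d-1}q\leq\ell_c .
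\]
This completes the proof of Theorem~\ref{T:weight}.\qed

\section{Some tools}\label{S:tools}

The first tool is a form of the Blaschke--Petkantschin formula, in which the extra point $z_0$ is written in barycentric coordinates; see \cite{Dru84,Rub18}.

\begin{lem}[Drury's identity]\label{L:Drury}
Let $\pi=t\omega+\omega^\perp$ run over the hyperplanes of $\R^n$, $n\geq2$. For $\Psi\geq0$,
\begin{multline*}
\iint\int_{\pi^{n+1}}\Psi(z_0,\dots,z_n)\,dz\,dt\,d\omega\\
=c_n\int_{\{\lambda_1+\dots+\lambda_n=1\}}\int_{(\R^n)^n}\Psi\Big(\sum_{i=1}^n\lambda_iz_i,z_1,\dots,z_n\Big)\,dz\,d\lambda .
\end{multline*}
\end{lem}

The idea of summing uniformly bounded pieces by showing that distant ones barely overlap is familiar from work on degenerate curves; see for instance Dendrinos and Stovall~\cite{DS15}. We use it in the following form.

\begin{lem}\label{L:orth}
Let $1<q<r<\infty$, and let $U_l$ be positive linear operators such that
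\[
\|(U_lg\cdot U_k\tilde g)^{1/2}\|_r+\|(U_l^*h\cdot U_k^*\tilde h)^{1/2}\|_{q'}\lesssim2^{-c|l-k|}
\]
for all non-negative unit vectors $g,\tilde g\in L^q$ and $h,\tilde h\in L^{r'}$. Then $\sum_lU_l$ is bounded from $L^q$ to $L^r$.
\end{lem}

\begin{proof}
Let $1<s<\infty$, and suppose that $u_l\geq0$ satisfy $\|(u_lu_k)^{1/2}\|_s\lesssim2^{-c|l-k|}$. We claim that for $a_l\geq0$,
\begin{equation}\label{disjoint}
\Big\|\sum a_lu_l\Big\|_s^s\lesssim\sum a_l^s .
\end{equation}
Fix an integer $n\geq s$. Then $(\sum a_lu_l)^s\leq(\sum(a_lu_l)^{s/n})^n$. Expand this power, and in each term pair the factors with the smallest and largest index. By H\"older's inequality, the left side of \eqref{disjoint} is
\[
\lesssim\sum_{l_1,\dots,l_n}(a_{l_1}^s+\dots+a_{l_n}^s)\,2^{-\frac{2sc}n(\max l_i-\min l_i)}\lesssim\sum a_l^s .
\]

Now let $\|g\|_q=1$ and $\eta_l=\|U_lg\|_r$, and discard the indices with $\eta_l=0$. Choose unit vectors $h_l\in L^{r'}$ with $\int g\,U_l^*h_l=\eta_l$. By \eqref{disjoint} for $u_l=U_l^*h_l$ and $s=q'$, we have $\sum a_l\eta_l\lesssim(\sum a_l^{q'})^{1/q'}$. Hence $\sum\eta_l^q\lesssim1$. Moreover,
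\[
\|(U_lg\cdot U_kg)^{1/2}\|_r\lesssim\min\big\{(\eta_l\eta_k)^{1/2},2^{-c|l-k|}\big\}\leq(\eta_l\eta_k)^{\frac q{2r}}\,2^{-c(1-\frac qr)|l-k|}.
\]
So \eqref{disjoint} applies with $s=r$, $u_l=\eta_l^{-q/r}U_lg$ and $a_l=\eta_l^{q/r}$. It gives $\|\sum U_lg\|_r^r\lesssim\sum\eta_l^q\lesssim1$.
\end{proof}

The last tool is an inequality of Carlson type~\cite{Car34}.

\begin{lem}\label{L:Carlson}
Let $1/d'<a\leq1$, $k<ad$ and $0<\vartheta<1$. For $F\geq0$ on $(0,\infty)$,
\[
\int(F^at^k)^\vartheta(Ft^d)^{\frac{1-\vartheta}{d'}}\frac{dt}t\lesssim\Big(\int F^at^k\frac{dt}t\Big)^\vartheta\Big(\int Ft^d\frac{dt}t\Big)^{\frac{1-\vartheta}{d'}} .
\]
\end{lem}

\begin{proof}
Put $\phi=Ft^d$, $\eta=ad-k>0$ and $b=\vartheta a+(1-\vartheta)/d'$, so that $\vartheta a<b<a$. The left side is $\int\phi^bt^{-\vartheta\eta}\,dt/t$. Multiplying and dilating $\phi$ affects both sides equally, so we may assume that $\int\phi^at^{-\eta}\,dt/t=\int\phi\,dt/t=1$. By H\"older's inequality, the interval $[2^j,2^{j+1}]$ then contributes $\lesssim2^{-j\vartheta\eta}\min(1,2^{j\eta b/a})$, which is summable over $j\in\mathbb Z$.
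\end{proof}

\end{document}
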